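# Faithfulness of simple 2-representations in all Kac–Moody types, and braid relations for Rickard complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vera proved that simple 2-representations detect null-homotopic complexes in categorified quantum $\mathfrak{sl}_2$. We prove this for every symmetrizable Kac–Moody algebra, and determine when the highest weight 2-representations suffice. In finite type, we show that a locally bounded complex acting by derived equivalences is determined, up to grading shift, by its values on simple modules. We deduce that Rickard complexes satisfy the braid relations in the homotopy category of the Kac–Moody 2-category, in every symmetrizable type and over every field.

## 1. Introduction

Let $k$ be a field and $\mathfrak g$ a symmetrizable Kac–Moody algebra. Let $\mathcal U$ be the graded, idempotent complete 2-category of Khovanov–Lauda and Rouquier, with any homogeneous parameters $Q_{ij}$. A *complex* is a cochain complex, possibly unbounded, in a category $\mathcal U(\lambda,\mu)$ of 1-morphisms $\lambda\to\mu$.

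For dominant $\Lambda$, let $\mathcal L(\Lambda)$ be the 2-representation on finitely generated graded projective modules over the cyclotomic KLR algebras $R^\Lambda$. Let $\Phi_\Lambda(X)$ be the bimodule by which a 1-morphism $X$ acts.

### Previous results

Rouquier [R1, Lemma 5.17] showed that a complex acting by zero on the homotopy categories of his simple 2-representations does so on integrable 2-representations. For $\mathfrak{sl}_2$, Vera [V, Theorems 1.1, 1.2] obtained conclusions in $\mathcal U$ itself. A complex is null-homotopic if it is null-homotopic on every simple 2-representation, or if it is bounded on objects of integrable 2-representations and acyclic on every simple one. His proof uses the explicit list of indecomposable 1-morphisms, and he asks for a generalization to other types. I know of no such generalization in the literature.

Rouquier conjectured that the Rickard complexes $\Theta_i$ satisfy the braid relations [R1, Conjecture 5.19]. Cautis and Kamnitzer [CK] proved this for integrable actions in simply-laced type. The results on the homotopy category of $\mathcal U$ in [ALLR, Mc] are also simply-laced. Murata [Mu] proved braid relations in all types for different functors, the reflection functors between categories of KLR modules.

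### New results

A 2-category is *rigid* if every 1-morphism $X$ has left and right adjoints $X^L,X^R$. An *ideal* of a 2-representation is an ideal of morphisms stable under the action. A nonzero 2-representation is *simple* if it has no nonzero proper ideal; this is "simple transitive" in [MM]. Minimal models of complexes and modules over 2-representations are recalled in §2.

Call a family of 2-representations **faithful at $\lambda$** if the following hold for every complex $C$ with source $\lambda$.

* **(F1)** If $C$ acts by a null-homotopic complex of functors on every member, then $C$ is null-homotopic.
* **(F2)** Suppose $C$ is not null-homotopic and is bounded above (respectively below). Let $r$ be the top (respectively bottom) degree of its minimal model. Then $H^r(CN)\ne0$ for some module $N$ over some member.

Thus (F2) recovers the extreme degree of the minimal model from cohomology. In particular, a complex that is bounded on one side and acyclic on all these modules is null-homotopic. Taking cones gives the corresponding statements for chain maps.

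**Theorem A.** *For any rigid Krull–Schmidt $k$-linear 2-category, the simple 2-representations are faithful at every object. For $\mathcal U$, in any symmetrizable type, the simple integrable 2-representations are faithful at every weight.*

**Theorem B.**

1. *The family $\{\mathcal L(\Lambda)\}$ is faithful at $\lambda$ if $\mathfrak g$ has finite type, or if $\mathfrak g$ is affine and $\lambda$ has positive level. In (F2) it suffices to test simple modules, or the bimodules $H^r\Phi_\Lambda(C)$.*
2. *Suppose the Cartan matrix is indecomposable and the integers $d_i=(\alpha_i,\alpha_i)/2$ are invertible in $k$. Then (F1) fails for this family in all other cases.*
3. *Already for $\mathfrak{sl}_2$, there is a complex, unbounded on both sides, that is acyclic on every $\mathcal L(\Lambda)$ but is not null-homotopic.*

Call $C$ *locally bounded* if every $\Phi_\Lambda(C)$ is bounded. Part (2) of the next theorem produces a homotopy equivalence without assuming that a chain map is given.

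**Theorem C.** *Let $\mathfrak g$ have finite type, and let $C,D$ be locally bounded complexes in $\mathcal U(\lambda,\mu)$.*

1. *If every $\Phi_\Lambda(C)$ is acyclic, then $C$ is null-homotopic.*
2. *Suppose every $\Phi_\Lambda(C)$ induces a derived equivalence between the weight categories $\lambda$ and $\mu$. Suppose $CL\cong DL$ in the ungraded derived category for every $\Lambda$ and every graded simple $R^\Lambda$-module $L$ of weight $\lambda$. Then $D$ is homotopy equivalent to a grading shift $q^sC$.*

The Rickard complex $\Theta_i1_\lambda$ has the term $q^{-d_ir}F_i^{(\lambda_i+r)}E_i^{(r)}1_\lambda$ in degree $r$, with the differential of [V, §5]. Here $\lambda_i=\langle h_i,\lambda\rangle$.

**Theorem D.** *In every symmetrizable type, the homotopy type of the complex $\Theta_{i_1}\cdots\Theta_{i_l}1_\lambda$, for a reduced expression $w=s_{i_1}\cdots s_{i_l}$, depends only on $w$ and $\lambda$.*

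This proves Rouquier's conjecture over a field and for homogeneous parameters, including the relations of types $B_2$ and $G_2$. The relations hold in $\mathcal U$ itself. Higher coherence is not addressed.

Vera's simple 2-representations are flat deformations of the $\mathcal L(\Lambda)$ over polynomial rings. Null-homotopy and acyclicity both survive specialization, so B(1) and C(1) contain his two faithfulness theorems.

## 2. Conventions and quoted facts

A complex over a Krull–Schmidt category is *minimal* if its differentials lie in the radical. Gaussian elimination, first in all even degrees and then in all odd degrees, splits any complex into a contractible complex and a minimal one, its *minimal model*. A homotopy equivalence between minimal complexes is invertible modulo the radical, hence is an isomorphism. Passing to a quotient category preserves minimality. We use the convention $C[1]^r=C^{r+1}$.

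A *module* over a 2-representation is a contravariant linear functor to vector spaces. A 1-morphism acts on modules by the exact functor $XN=N\circ X^L$, which extends its action on representable modules. Modules over $\mathcal L(\Lambda)$ are graded $R^\Lambda$-modules. In graded settings, natural transformations commute with the shift, Hom means degree zero, and HOM is the sum over all degrees.

The index set is finite and the simple roots are linearly independent. A *word* is a product of $E_i$'s and $F_i$'s, and an *ordered word* has the form $F_{\mathbf i}E_{\mathbf j}$. Write $E_\beta$ for the sum of the $E_{\mathbf j}$ of weight $\beta$, and $R_\beta$ for the KLR algebra acting on it. The dot is denoted $x$.

We use the following standard facts.

**(K1)** [R1, B] The 1-morphisms $E_i,F_i$ are biadjoint up to shift. The mixed crossing $E_iF_j1_\lambda\to F_jE_i1_\lambda$ is invertible for $i\neq j$. For $i=j$ it extends to an isomorphism after adding $|\lambda_i|$ shifts of $1_\lambda$ to the target if $\lambda_i\ge0$, and to the source otherwise. Hence every indecomposable 1-morphism is a summand of a shifted ordered word.

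**(K2)** [KL, Proposition 3.11, Theorem 1.1; see BD, W3 for general parameters] The 2-morphisms between two words are spanned by diagrams of the following form: one chosen reduced diagram for each matching of the endpoints, decorated with dots, times a monomial in the bubbles $b_{i,r}$ ($r\geq1$) on the right. These bubbles have positive degree.

So HOM spaces are bounded below and finite-dimensional in each degree, and $\mathcal U$ is Krull–Schmidt. With $\Pi=k[b_{i,r}]$, the map $R_\beta\otimes\Pi\to\mathrm{END}(E_\beta1_\lambda)$ is onto. The Grothendieck ring of $\mathcal U$ is a quotient of Lusztig's modified integral form.

**(K3)** [KK, R1, R2, W1] At $q=1$, $\mathcal L(\Lambda)$ categorifies the simple module $V(\Lambda)$, and $\dim\mathrm{HOM}$ is its contravariant form. Each extremal weight category is equivalent to graded vector spaces. The $E_i$ are restriction functors, so they and the KLR action on them commute with inflation between cyclotomic quotients.

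In finite type, the indecomposable lowest weight object $v^-$, of weight $\nu$, generates $\mathcal L(\Lambda)$ under the $E_i$. Moreover $\mathrm{END}(E_\beta v^-)$ is the quotient of $R_\beta$ by $x^{-\nu_i}=0$ on the rightmost strand.

**(K4)** [KK, R2, W1, W3] Replace the cyclotomic polynomial $x^{\Lambda_i}$ by a homogeneous polynomial $x^{\Lambda_i}+c_{i,1}x^{\Lambda_i-1}+\cdots$ over a positively graded polynomial ring. One again gets a 2-representation, with the same weights. For a suitable orientation of the bubbles, $1+\sum b_{i,r}u^{-r}$ acts at weight $\Lambda$ by $1+\sum c_{i,r}u^{-r}$. By the bubble slide relations, it acts at weight $\Lambda-\beta$ by this series times $1+\sum z_{i,r}u^{-r}$, where the $z_{i,r}\in R_\beta$ are central of positive degree.

**(K5)** [CR, §6; R1, Theorem 5.18; V, Theorems 1.3, 5.2] The complex $\Theta_i$ induces equivalences of bounded homotopy and derived categories of integrable 2-representations. Up to grading shift, $\Theta_iE_i\simeq F_i\Theta_i[1]$. For $\mathfrak{sl}_2$, the complex $\Theta1_0$ acts on modules over $\mathcal L(2j)$ as an exact equivalence placed in degree $j$.

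## 3. Proof of Theorem A

Let $\mathscr C$ be rigid and Krull–Schmidt, and let $Y:\lambda\to\mu$ be indecomposable. We use the cell 2-representation of Mazorchuk–Miemietz [MM], whose construction needs no finiteness assumption.

Since $\mathrm{End}(Y)$ is local, the 2-representation $\mathscr C(\lambda,-)$ has a largest ideal not containing $\mathrm{id}_Y$. Let $\mathbf M_Y$ be the quotient. Every nonzero ideal of $\mathbf M_Y$ contains $\mathrm{id}_Y$. Let $\mathbf S_Y\subset\mathbf M_Y$ be the full subcategory of summands of the objects $ZY$, for $Z$ a 1-morphism.

A nonzero ideal of $\mathbf S_Y$ generates an ideal of $\mathbf M_Y$ containing $\mathrm{id}_Y$. By fullness, it already contains $\mathrm{id}_Y$. So $\mathbf S_Y$ is simple.

Put $n=Y^LY$ and $n'=Y^RY$. These are objects of $\mathbf S_Y$. Let $a:n\to1_\lambda$ be the counit and $b:1_\lambda\to n'$ the unit. The triangle identities give morphisms $s,t$ with
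$$Ya\circ s=\mathrm{id}_Y=t\circ Yb.$$

**(F1).** Let $C$ be a nonzero minimal complex, and let $Y$ be an indecomposable summand of $C^r$. The differentials give radical morphisms
$$f:X=C^{r-1}\to Y,\qquad g:Y\to X'=C^{r+1}.$$
A null-homotopy on $\mathbf S_Y$ gives natural transformations $\theta:Y\to X$ and $\theta':X'\to Y$ on $\mathbf S_Y$ with $f\theta+\theta'g=\mathrm{id}$.

The 2-morphisms $f,g$ are natural on all of $\mathbf M_Y$. The transformation $\theta'$ is natural with respect to $ba:n\to n'$, which is a morphism of $\mathbf S_Y$. Therefore, in $\mathbf M_Y$,
$$\mathrm{id}_Y=t\circ Y(ba)\circ(f_n\theta_n+\theta'_ng_n)\circ s
=f\circ(Xa\circ\theta_n\circ s)+(t\circ\theta'_{n'}\circ X'b)\circ g .$$
The right side lies in the radical of the nonzero local ring $\mathrm{End}_{\mathbf M_Y}(Y)$. This is a contradiction.

**(F2).** Suppose $r$ is the top degree of the minimal complex $C$, and keep the same notation. If $d^{r-1}_n$ were a split epimorphism, so would be $Ya\circ f_n=f\circ Xa$. This is impossible because $f$ is radical. Hence $H^r(CN)\neq0$ for the module $N$ represented by $n$.

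Suppose instead that $r$ is the bottom degree. Apply the preceding paragraph to the minimal complex $C^L$. We obtain an object $n$ of some $\mathbf S_{Y'}$ such that $(d^r)^L_n$ is not a split epimorphism. Let $N$ be the cokernel of $\mathrm{Hom}(-,(d^r)^L_n)$. The class of the identity in $N((C^r)^Ln)=(C^rN)(n)$ is nonzero and is killed by $d^r$. So $H^r(CN)\ne0$.

**Integrability.** Let $\mathscr C=\mathcal U$. Fix objects $X,X'$, and suppose $f:X\to q^mX'$ is nonzero in $\mathbf M_Y$. The ideal generated by $f$ contains $\mathrm{id}_Y$. So some composite
$$Y\longrightarrow ZX\xrightarrow{Zf}q^mZX'\longrightarrow Y$$
is invertible.

By adjunction, the first arrow factors as $Y\to YX^RX\xrightarrow{\phi X}ZX$ for some $\phi:YX^R\to Z$. By the interchange law, the composite factors through $q^mYX^RX'$. Thus $q^{-m}Y$ is a summand of $YX^RX'$. The shifts of $Y$ are pairwise non-isomorphic by (K2), so this happens for only finitely many $m$.

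Hence HOM spaces in $\mathbf M_Y$ are finite-dimensional, and dots act nilpotently. If $x^N=0$ on $E_iX$, then $E_i^{N+1}X=0$, because the $N$th power of the rightmost dot generates the unit ideal of the nil-Hecke algebra on $N+1$ strands (compare [BD]). The same holds for $F_i$. So $\mathbf S_Y$ is integrable. ∎

## 4. Proof of Theorem B

The first lemma is a categorical form of Lusztig's refined Peter–Weyl theorem [L, Chapter 29].

**Lemma 4.1.** *Let $\mathfrak g$ be of any type, and let $Y$ be indecomposable with $\Phi_{\Lambda_0}(Y)\ne0$. There is a dominant $\Lambda\le\Lambda_0$ such that:*

1. *$Y$ is a summand of a composite $B1_\Lambda A$;*
2. *$\Phi_\Lambda(Y)$ is nonzero, and is projective and injective as a bimodule;*
3. *$\Phi_\Lambda$ is surjective on $\mathrm{Hom}(Y,X)$ and on $\mathrm{Hom}(X,Y)$, for every $X$.*

*Proof.* Consider the weights $\nu$ such that $Y$ is a summand of a composite through $\nu$. They form a nonempty set of weights of $V(\Lambda_0)$. Choose a maximal one, $\Lambda$, and $A,B$ as in (1). If $\Lambda_i<0$, then $1_\Lambda$ is a summand of a shift of $F_iE_i1_\Lambda$, contradicting maximality. So $\Lambda$ is dominant.

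By (K1):

$(*)$ Every object of $\mathcal U(\Lambda,\Lambda)$ is a sum of shifts of $1_\Lambda$ and of summands of composites through weights $>\Lambda$.

The functor $\Phi_\Lambda$ sends $1_\Lambda$ to $k$ and kills the summands of the second kind. We also have adjunction isomorphisms, compatible with $\Phi_\Lambda$:
$$\mathrm{Hom}(BZA,X)\cong\mathrm{Hom}(Z,B^RXA^L),\qquad \mathrm{Hom}(X,BZA)\cong\mathrm{Hom}(B^LXA^R,Z).$$

Taking $Z=1_\Lambda$ and using $(*)$ proves (3) for $BA$, hence for its summand $Y$. The same adjunctions hold with an arbitrary bimodule in place of $X$, and their right sides are then exact in that bimodule. So $\Phi_\Lambda(BA)$ and $\Phi_\Lambda(Y)$ are projective and injective.

Finally, the split epimorphism $BA\to Y$ factors through the counit $B(B^RYA^L)A\to Y$. If $\Phi_\Lambda(Y)=0$, then $B^RYA^L$ has only summands of the second kind in $(*)$. Then $Y$ is a summand of a composite through a weight $>\Lambda$, a contradiction. ∎

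Next we show that every indecomposable is seen by some $\mathcal L(\Lambda)$. Write $\mathfrak g'=\mathfrak n_-\oplus\mathfrak h'\oplus\mathfrak n_+$ for the derived algebra over $\mathbb C$.

**Lemma 4.2.** *Assume finite type, or affine type with $\lambda$ of positive level. Let $u\in U(\mathfrak g')$ lie outside the left ideal generated by the $h_i-\lambda_i$. Then $uV(\Lambda)_\lambda\neq0$ for some dominant $\Lambda$.*

*Proof.* The weight $\lambda$ is conjugate to a dominant weight $\lambda^+$. Put $V=V(\lambda^+)$ and choose $0\ne m\in V_\lambda$. Let $\bar{\mathfrak g}$ be $\mathfrak g'$ modulo its centre, and put
$$z=\bigotimes_{i\in I}(e_i\otimes f_i)\in T=\bar{\mathfrak g}^{\otimes2|I|}.$$

The map $\mathfrak n_-\oplus\mathfrak n_+\to T/\mathbb Cz$, $y\mapsto yz$, is injective. Indeed, its kernel is graded by the root lattice. A root vector in the kernel commutes with every $e_i$ and $f_i$ in $\bar{\mathfrak g}$, so it is zero by [K, Lemma 1.5].

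We may take $u$ to be a combination of PBW monomials in $\mathfrak n_-\oplus\mathfrak n_+$, of top degree $p$. The image of $u(z^{\otimes p}\otimes m)$ in $(T/\mathbb Cz)^{\otimes p}\otimes V$ is obtained by applying the above injection to each factor of the symmetrized symbol of $u$, and tensoring with $m$. It is therefore nonzero. So, for some $d$:

$(\dagger_d)$ $u\zeta\neq0$ for some $\zeta\in\bar{\mathfrak g}^{\otimes d}\otimes V$ of $\mathfrak h'$-weight $\lambda$.

In finite type, complete reducibility finishes the proof.

In affine type, write $\mathfrak g'=\bar{\mathfrak g}\oplus\mathbb CK$, where $\bar{\mathfrak g}$ is a possibly twisted loop algebra in a variable $t$ [K, Chapters 7, 8]. For $N$ divisible by the order of the twist, define
$$\mu_N:\bar{\mathfrak g}\otimes V\to V,\qquad y\otimes m'\mapsto(t^{-N}y)m'.$$
This map preserves $\mathfrak h'$-weights. For fixed $g,y$, we have $[g,t^{-N}y]=t^{-N}[g,y]$ in $\mathfrak g'$ when $N$ is large. So, on a fixed vector, $\mu_N$ commutes with a fixed element of $U(\mathfrak g')$ for all large $N$.

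Also, $\mu_N$ is nonzero on any fixed vector $\sum y_j\otimes m_j\neq0$ for all large $N$. To see this, choose $y$ with $\sum(y|y_j)m_j\neq0$, where $(\,|\,)$ is the suitably scaled nondegenerate invariant form on $\bar{\mathfrak g}$. For large $N$, the element $t^Ny$ kills each $m_j$. If $\ell>0$ is the level, then
$$(t^Ny)\sum_j(t^{-N}y_j)m_j=\sum_j[y,y_j]m_j+N\ell\sum_j(y|y_j)m_j,$$
which is nonzero for large $N$.

Applying $\mathrm{id}\otimes\mu_N$ shows that $(\dagger_d)$ implies $(\dagger_{d-1})$. Hence $(\dagger_0)$ holds. The $\mathfrak h'$-weight space in question is $\bigoplus_nV_{\lambda-n\delta}$, and $V_{\lambda-n\delta}$ is identified with $V(\lambda^++n\delta)_\lambda$. ∎

**Proof of B(1).** Let $Y$ be indecomposable with source $\lambda$. By Krull–Schmidt, its class at $q=1$ is nonzero. By (K2), this class equals $u[1_\lambda]$ for some $u$ as in Lemma 4.2. So some $\Phi_{\Lambda_0}(Y)$ is nonzero, and Lemma 4.1 provides a weight $\Lambda$.

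Now let $Y$ be a summand of the term $C^r$ of a minimal complex, with $f,g$ as in §3. There is no identity of bimodule maps
$$\mathrm{id}=\Phi_\Lambda(f)\theta+\theta'\Phi_\Lambda(g).$$
Otherwise Lemma 4.1(3) lifts $\theta,\theta'$ to 2-morphisms, and $\Phi_\Lambda$ kills the unit $\mathrm{id}_Y-f\theta-\theta'g$. This proves (F1).

Since $\Phi_\Lambda(Y)$ is projective and injective, it also follows that $\Phi_\Lambda(f)$ is not surjective and $\Phi_\Lambda(g)$ is not injective. So $H^r\Phi_\Lambda(C)\neq0$ when $r$ is the top or bottom degree. In those cases $N\mapsto H^r(CN)$ is right exact or left exact, respectively. It is nonzero on the regular module, which has finite length, so it is nonzero on a simple module. ∎

**Proof of B(2).** By Webster's nondegeneracy theorem [W3, Theorem A], every $E_i^N1_\lambda$ is nonzero. This is our only use of that theorem. It suffices to find one that is killed by all $\Phi_\Lambda$.

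In affine type at level $\leq0$, any $V(\Lambda)$ having the weight $\lambda$ is one-dimensional. So $E_i1_\lambda$ works.

In indefinite type, some positive combination $h$ of the coroots satisfies $\langle h,\alpha_j\rangle<0$ for all $j$ [K, Theorem 4.3]. Since $\langle h,\Lambda\rangle\ge0$ for dominant $\Lambda$, only finitely many dominant $\Lambda$ satisfy $\Lambda\geq\lambda$. So $E_i^N1_\lambda$ works for large $N$. ∎

**Proof of B(3).** We use the infinite twists of Rozansky and Cautis [Ro, C]. Let
$$T=(\Theta1_0)^R=(\cdots\to T^{-1}\to1_0),$$
and let $T'=T/1_0$ be its part in degrees $\le-1$. The inclusion $1_0\to T$ gives maps between powers, $T^{\circ N}\to T^{\circ(N+1)}$, with cones homotopy equivalent to $T^{\circ N}T'$.

These cones vanish on $\mathcal L(0)$. By (K5), on $\mathcal L(2j)$ with $j\ge1$ their cohomology lies in degrees $\le-Nj-1$. By B(1), their minimal models lie in degrees $\le-N-1$. Reducing modulo the radical shows that the map between the minimal models of $T^{\circ N}$ and $T^{\circ(N+1)}$ is an isomorphism in degrees $>-N$.

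So these minimal models stabilize termwise to a minimal complex $P$ in degrees $\le0$. It is acyclic on $\mathcal L(2j)$ for $j\geq1$, and $1_0\to P$ is a quasi-isomorphism on $\mathcal L(0)$. The adjoint statements hold for $P^R\to1_0$. Hence the composite $P^R\to1_0\to P$ is a quasi-isomorphism on every $\mathcal L(\Lambda)$.

Suppose this composite were a homotopy equivalence. Since $P^R$ is minimal and lies in degrees $\geq0$, the complex $P$ would be concentrated in degree $0$. But $P^0$ is a summand of $1_0$, so it cannot be nonzero on $\mathcal L(0)$ and zero on $\mathcal L(2)$. Thus the cone of $P^R\to P$ is not null-homotopic. By B(1), it is unbounded on both sides. ∎

## 5. Proof of Theorem C

In this section $\mathfrak g$ has finite type. Let $\mathcal U_n$ be the quotient of $\mathcal U$ by the two-sided ideal generated by the identities of the $1_\nu$ with $(\nu,\nu)>n$. It acts on $\mathcal L(\Lambda)$ whenever $(\Lambda,\Lambda)\le n$.

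If an indecomposable $Y$ survives in $\mathcal U_n$, the weight $\Lambda$ of Lemma 4.1 satisfies $(\Lambda,\Lambda)\leq n$. So the proof of B(1) applies unchanged to $\mathcal U_n$ and this finite family. In particular, locally bounded complexes become bounded in $\mathcal U_n$.

For **C(1)**, it follows that the terms of the minimal model of $C$ vanish in every $\mathcal U_n$. They are then killed by every $\Phi_\Lambda$, so they are zero.

### A test module

Write $\lambda=\Lambda^-+\Lambda^+$, with $\Lambda^-$ antidominant and $\Lambda^+$ dominant. All the $|\Lambda_i^\pm|$ can be taken arbitrarily large. Let $v^+$ be the highest weight object of $\mathcal L^+=\mathcal L(\Lambda^+)$. Let $v^-$ be the lowest weight object of $\mathcal L^-=\mathcal L(w_0\Lambda^-)$, and put $R^-_\beta=\mathrm{END}(E_\beta v^-)$.

Inflate the simple module $v^-$ along $R^{w_0\Lambda^-+\Lambda^+}\to R^{w_0\Lambda^-}$. The result is a simple module $M$ of weight $\lambda$. By (K3),
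$$\mathrm{END}(M)=k,\qquad \mathrm{END}(E_\beta M)=R^-_\beta.\tag{1}$$

**Lemma 5.1.** *For fixed $X,Y$, the map $\mathrm{Hom}_{\mathcal U}(X,Y)\to\mathrm{Hom}_{\mathcal U_n}(X,Y)$ is bijective for large $n$.*

*Proof.* The source is finite-dimensional. So it suffices to show that the two-sided ideal of 2-morphisms vanishing in every $\mathcal U_n$ is zero. Otherwise, by adjunction and (K1), this ideal contains a nonzero homogeneous $g\in\mathrm{END}(E_\beta1_\lambda)$ for some $\beta,\lambda$. Lift $g$ to a homogeneous $\tilde g\in R_\beta\otimes\Pi$.

Put $S=\Pi/(b_{i,r}:r>\Lambda_i^+)$. Then $M\otimes S$ is a module over the deformed cyclotomic quotient with polynomials
$$x^{(w_0\Lambda^-)_i}\big(x^{\Lambda_i^+}+b_{i,1}x^{\Lambda_i^+-1}+\dots+b_{i,\Lambda_i^+}\big).$$
Central elements of positive degree kill $M$. So, by (K4), the bubbles act on $M\otimes S$ through the quotient map $\Pi\to S$.

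Thus $g$ acts on $E_\beta M\otimes S$ by the image of $\tilde g$ in $R_\beta^-\otimes S$. This algebra acts faithfully, by (1). The image of $\tilde g$ is nonzero when all $|\Lambda^\pm_i|$ are large, because the kernel of $R_\beta\otimes\Pi\to R_\beta^-\otimes S$ then lies in degrees above $\deg\tilde g$.

So $g$ acts nontrivially on a 2-representation with finitely many weights. Such a 2-representation factors through some $\mathcal U_n$, a contradiction. ∎

### Proof of C(2)

We may assume $C,D$ minimal. First work in $\mathcal U_n$, with $n\ge(\lambda,\lambda)$. The unit $1_\lambda\to C^RC$ and counit $CC^R\to1_\mu$ are quasi-isomorphisms on all simple modules. By (F2), they are homotopy equivalences.

Hence $C^RDL\cong L$, ignoring gradings, for every simple $L$. By (F2), the minimal model of $C^RD$ is a single 1-morphism $Y$ in degree $0$, and $\dim YL=\dim L$.

Let $\lambda^+$ be the dominant conjugate of $\lambda$. Lemma 4.1, applied to $1_\lambda$ and $\Lambda_0=\lambda^+$, necessarily yields $\Lambda=\lambda^+$. The weight $\lambda$ category of $\mathcal L(\lambda^+)$ is graded vector spaces. So $\Phi_{\lambda^+}(Y)\cong\Phi_{\lambda^+}(q^s1_\lambda)$, for an integer $s$ independent of $n$.

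Lift this isomorphism and its inverse by Lemma 4.1(3). We get $Y\cong q^s1_\lambda\oplus Y'$. By dimension, $Y'$ kills every simple module, so $Y'=0$. Therefore $D\simeq CC^RD\simeq q^sC$ in $\mathcal U_n$. By minimality, this is an isomorphism of complexes.

It remains to return to $\mathcal U$. Let $I_m$ be the set of isomorphisms between the brutal truncations of $q^sC$ and $D$ to degrees $[-m,m]$. It is nonempty by Lemma 5.1. It is a torsor under $A_m^\times$, where $A_m$ is the finite-dimensional algebra of chain endomorphisms of the truncation of $D$.

For fixed $m$, the images of $A_{m'}\to A_m$ stabilize as $m'\to\infty$. Surjections of finite-dimensional algebras are surjective on units, so the images of $I_{m'}\to I_m$ also stabilize. The stable images form an inverse system of nonempty sets with surjective maps. An element of its limit is an isomorphism $q^sC\cong D$. ∎

## 6. Proof of Theorem D

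The idea is to show that a reduced product of Rickard complexes resolves a standard module that depends only on $w$. This parallels the description of Rouquier complexes in [LW].

The categories used are Webster's generalized cyclotomic quotients [W2]. Lemmas 6.1 and 6.2 belong to his theory and that of Losev–Webster [LoW]. We give direct proofs that work over any field.

Until the last step, $\mathfrak g$ has finite type and **we forget the internal grading**. Keep $\Lambda^\pm,\mathcal L^\pm,v^\pm,M$ from §5. Let $V^\pm$ be the complexified Grothendieck groups of $\mathcal L^\pm$. Give $V^-\otimes V^+$ the product of the contravariant forms, and put $\xi=[v^-]\otimes[v^+]$. Words act on $V^-\otimes V^+$ as monomials in the $e_i,f_i$.

### 6.1. The category $\mathcal X$

Take the quotient of the 2-representation $\mathcal U(\lambda,-)$ by the ideal generated by
$$b_{i,r}\text{ on }1_\lambda,\qquad x^{-\Lambda^-_i}\text{ on }E_i1_\lambda,\qquad x^{\Lambda_i^+}\text{ on }F_i1_\lambda .$$
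Let $\mathcal X$ be its idempotent completion, and $v$ the image of $1_\lambda$. Any module $L$ of weight $\lambda$ satisfying these relations gives a functor on $\mathcal X$ with $Xv\mapsto XL$.

**Lemma 6.1.** *For words $X,Y$, we have $\dim\mathrm{Hom}_{\mathcal X}(Xv,Yv)=(X\xi,Y\xi)$.*

*Proof.* The module $M$ satisfies the first two relations by (1). By adjunction and (K1),
$$\dim\mathrm{End}(F_iM)=\dim\mathrm{End}(E_iM)+\lambda_i=\Lambda_i^+.$$
The dot is nilpotent, so $M$ also satisfies the third relation.

By (K2), the map $R_\beta^-\to\mathrm{End}_{\mathcal X}(E_\beta v)$ is onto. It is injective, by (1) and the functor $v\mapsto M$. This proves the formula for words in the $E_i$.

Both sides of the formula are compatible with adjunction and with the commutation relations. These reduce the general case to $X=\varnothing$ and $Y=F_{\mathbf i}E_{\mathbf j}$, and then to words in the $E_i$. ∎

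In particular, sufficiently long ordered words kill $v$. So $\mathcal X$ is the category of projective modules over a finite-dimensional algebra. Its finite-dimensional modules form an integrable abelian 2-representation, with
$$(E_iN)(Z)=N(F_iZ),\qquad (F_iN)(Z)=N(E_iZ).$$

### 6.2. Standard modules

Let $\mathcal X_n$ be the quotient of $\mathcal X$ by the morphisms factoring through sums of objects $Xv$, with $X$ a word of length $<n$. Its modules form the category $\mathcal M_n$ of $\mathcal X$-modules vanishing on these words. The functors $E_i,F_i$ induce functors $\mathcal X_n\to\mathcal X_{n+1}$, and send $\mathcal M_n$ into $\mathcal M_{n-1}$.

Let $\mathcal G=\mathcal L^-\boxtimes\mathcal L^+$, with functors $E_i^\pm,F_i^\pm$ acting on the two factors. Write $\mathcal G=\bigoplus_n\mathcal G_n$, where $\mathcal G_n$ is generated by the objects $E_{\mathbf j}v^-\boxtimes F_{\mathbf i}v^+$ of total length $n$.

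Between words of length $n$, mixed crossings are invertible in $\mathcal X_n$, by (K1). Dots and KLR crossings slide through them in $\mathcal X_n$. Indeed, the sliding relations are rotations of the KLR relations, and their correction terms contain a cap and a cup, so they factor through shorter words.

Hence $F_{\mathbf i}E_{\mathbf j}v\cong E_{\mathbf j}F_{\mathbf i}v$ in $\mathcal X_n$, compatibly with both KLR actions. So both cyclotomic relations hold, and we obtain functors
$$\pi_n:\mathcal G_n\to\mathcal X_n,\qquad E_{\mathbf j}v^-\boxtimes F_{\mathbf i}v^+\mapsto F_{\mathbf i}E_{\mathbf j}v,$$
with $E_i\pi_n\cong\pi_{n+1}E_i^-$ and $F_i\pi_n\cong\pi_{n+1}F_i^+$.

Every word of length $n$ lies in the essential image of $\pi_n$. The functor $\pi_n$ is full by (K2), because a matching containing a cap can be drawn so as to factor through a shorter word.

For $G\in\mathcal G_n$, define
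$$\Delta(G)=\mathrm{Hom}_{\mathcal X_n}(-,\pi_nG)\in\mathcal M_n.$$
Then $\mathrm{Hom}(\Delta(G),N)=N(\pi_nG)$ for $N\in\mathcal M_n$. If $X$ is a word of length $l$ and $N\in\mathcal M_{n+l}$, adjunction gives $\mathrm{Hom}(X\Delta(G),N)=N(X\pi_nG)$. Therefore:

$(**)$ The largest quotient of $X\Delta(G)$ in $\mathcal M_{n+l}$ is $\Delta(X^\uparrow G)$, where $X^\uparrow$ replaces each $E_i$ by $E_i^-$ and each $F_i$ by $F_i^+$.

**Lemma 6.2.** *For every word $Z$, we have $\dim\Delta(G)(Zv)=([G],Z\xi)$. There are exact sequences*
$$0\to\Delta(F_i^-G)\to F_i\Delta(G)\to\Delta(F_i^+G)\to0,\tag{2}$$
$$0\to\Delta(E_i^+G)\to E_i\Delta(G)\to\Delta(E_i^-G)\to0.\tag{3}$$

*Proof.* We first construct the sequences without injectivity on the left.

Let $G\in\mathcal G_n$ and $N=F_i\Delta(G)\in\mathcal M_{n-1}$. The weight of a word determines the parity of its length, so $N$ vanishes on words of length $n$. Let $N'$ be the submodule generated by its values on words of length $n-1$. Then $N/N'\cong\Delta(F_i^+G)$ by $(**)$.

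For $G'\in\mathcal G_{n-1}$, fullness of $\pi_n$ gives a natural surjection
$$\mathrm{Hom}(G',F_i^-G)=\mathrm{Hom}(E_i^-G',G)\twoheadrightarrow N(\pi_{n-1}G').$$
The image of the identity of $F_i^-G$ defines a map $\Delta(F_i^-G)\to N$ with image $N'$. This gives (2), apart from a possible kernel $K$ on the left. Sequence (3) is constructed symmetrically.

Now put
$$\delta(G,Z)=([G],Z\xi)-\dim\Delta(G)(Zv).$$
This is additive in $G$, and $\delta(G,\varnothing)=0$. By adjunction,
$$\delta(G,E_iZ)=\delta(F_i^-G,Z)+\delta(F_i^+G,Z)+\dim K(Zv),$$
and there is a similar identity for $\delta(G,F_iZ)$. Induction on the length of $Z$ gives $\delta\geq0$.

Consequently, if $\delta(G,-)=0$, then both kernels vanish for $G$, and $\delta$ vanishes for all summands of $E_i^\pm G$ and $F_i^\pm G$. Lemma 6.1 says that $\delta(v^-\boxtimes v^+,-)=0$. This object generates $\mathcal G$, so $\delta$ and all the kernels vanish. ∎

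### 6.3. Rickard complexes on standard modules

**Proposition 6.3.** *Let $A\in\mathcal L^-$ and $B\in\mathcal L^+$ each lie in one weight category. Suppose $F_iA=0$ and $E_iB=0$, and let their $i$-weights be $-a$ and $b$. Then, in the derived category of $\mathcal X$-modules,*
$$\Theta_i\,\Delta(A\boxtimes B)\cong\Delta\big(E_i^{(a)}A\boxtimes F_i^{(b)}B\big)[-a].$$

*Proof.* Drop the index $i$ and put $N=\Delta(A\boxtimes B)$. We may assume $N\neq0$. By (3),
$$E^tN\cong\Delta(E^tA\boxtimes B).$$
This vanishes for $t>a$, so $\Theta N$ lies in degrees $\leq a$.

*Step 1: there is no cohomology below degree $a$.* Let $H=H^p(\Theta N)$ be the lowest nonzero cohomology. Following a device of Chuang–Rouquier [CR], choose $t$ maximal with $F^tH\neq0$.

Then $F^tH$ is killed by $F$ and has some $i$-weight $-m\le0$. Put $H'=E^{(m)}F^tH$. We have $EH'=0$, and so
$$\Theta H'=F^{(m)}H'\cong F^tH.$$

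By (K5), $\Theta E^tN\cong F^t\Theta N[t]$. Its lowest cohomology is $F^tH$, in degree $p-t$. Truncation gives a nonzero morphism $\Theta H'\to\Theta E^tN[p-t]$. Since $\Theta$ is an equivalence,
$$\mathrm{Ext}^{p-t}\big(H',\Delta(E^tA\boxtimes B)\big)\neq0.\tag{4}$$
In particular, $t\le a$.

On the other hand, $\mathrm{Ext}^*(H',F(-))=\mathrm{Ext}^*(EH',-)=0$. So (2) gives
$$\mathrm{Ext}^j(H',\Delta(F^-G))\cong\mathrm{Ext}^{j-1}(H',\Delta(F^+G))$$
for all $j$ and $G$. Iterating $a-t$ times,
$$\mathrm{Ext}^{p-t}\big(H',\Delta(F^{a-t}E^aA\boxtimes B)\big)\cong\mathrm{Ext}^{p-a}\big(H',\Delta(E^aA\boxtimes F^{a-t}B)\big).$$

By (K1), $FE^sA$ is a sum of $s(a-s+1)$ copies of $E^{s-1}A$ for $1\le s\le a$. So $E^tA$ is a summand of $F^{a-t}E^aA$. By (4), the left side above is nonzero. Hence $p\geq a$.

*Step 2: identification of the top cohomology.* We now have $\Theta N\cong H[-a]$, where
$$H=\mathrm{coker}\big(F^{(b-1)}E^{(a-1)}N\to F^{(b)}E^{(a)}N\big).$$
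Let $A\boxtimes B\in\mathcal G_n$, and put $\Delta'=\Delta(E^{(a)}A\boxtimes F^{(b)}B)$.

Apply $(**)$ to $F^bE^a$, and cancel the multiplicity $a!\,b!$ by Krull–Schmidt. This shows that $\Delta'$ is the largest quotient of $F^{(b)}E^{(a)}N$ in $\mathcal M_{n+a+b}$. The module $F^{(b-1)}E^{(a-1)}N$ is generated by its values on words of length $n+a+b-2$, so it maps to zero in $\Delta'$. Thus $H$ surjects onto $\Delta'$.

It remains to compare dimensions. At $q=1$, the Euler characteristic of $\Theta$ is the operator $\sigma=\exp(f)\exp(-e)\exp(f)$, which acts diagonally on tensor products. Hence
$$\sigma([A]\otimes[B])=(-1)^a\,[E^{(a)}A]\otimes[F^{(b)}B].$$
By Lemma 6.2 and adjunction, for every word $Z$,
$$\dim H(Zv)=(-1)^a\big(\sigma([A]\otimes[B]),Z\xi\big)=\dim\Delta'(Zv).$$
So $H\cong\Delta'$. ∎

### 6.4. Conclusion

Let $A_w\in\mathcal L^-$ and $B_w\in\mathcal L^+$ be the unique indecomposable objects of weights $w\Lambda^-$ and $w\Lambda^+$. If $s_iw>w$, then $F_iA_w=0=E_iB_w$. The divided powers in Proposition 6.3 then carry these objects to $A_{s_iw}$ and $B_{s_iw}$.

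Write $\Theta_{\mathbf w}$ for the product of Rickard complexes along a reduced expression $\mathbf w$ of $w$. The module represented by $v$ is $\Delta(A_1\boxtimes B_1)$. By induction on the length of $w$,
$$\Theta_{\mathbf w}v\cong\Delta(A_w\boxtimes B_w)\big[-\mathrm{ht}(w\Lambda^--\Lambda^-)\big].$$
The right side depends only on $w$, and the left side is a bounded complex of projectives. So for any two reduced expressions $\mathbf w,\mathbf w'$, the complexes $\Theta_{\mathbf w}v$ and $\Theta_{\mathbf w'}v$ are homotopy equivalent over $\mathcal X$.

Let $L$ be a graded simple module of weight $\lambda$ over any $R^\Lambda$. The bubbles $b_{i,r}$ kill $L$, and the dots on $E_iL$ and $F_iL$ are nilpotent. So $L$ satisfies the defining relations of $\mathcal X$ when all $|\Lambda_i^\pm|$ are large. Applying the functor $v\mapsto L$ gives $\Theta_{\mathbf w}L\simeq\Theta_{\mathbf w'}L$.

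Restore the grading. Both complexes are locally bounded and induce derived equivalences, by (K5). Theorem C(2) gives
$$\Theta_{\mathbf w'}1_\lambda\simeq q^s\,\Theta_{\mathbf w}1_\lambda .$$
On extremal weight vectors, the class of $\Theta_i$ agrees with Lusztig's operator $T'_{i,-1}$ [L, 5.2.2]. These operators satisfy the braid relations [L, 39.4.3]. Evaluating on the extremal vector of weight $\lambda$ in the quantum module of highest weight $\lambda^+$ gives $s=0$. This proves Theorem D in finite type.

Finally, let $\mathfrak g$ be arbitrary. Any two reduced expressions are connected by braid moves, and each move involves a rank two subdiagram $J$ of finite type. For each weight $\nu$, the presentation of $\mathcal U$ gives a 2-functor to $\mathcal U(\mathfrak g)$ from the part of $\mathcal U(\mathfrak g_J)$ on the root lattice coset of $\nu|_J$. It sends $\nu|_J$ to $\nu$ and preserves Rickard complexes. Applying it to the equivalence just proved gives each braid move. ∎
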